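# Smoothness of transition probabilities and densities for the dynamical Φ⁴₃ model and an application to its Dirichlet form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamical $\Phi^4_3$ model on the torus. Its transition probabilities are known to be continuous in total variation and to have absolutely continuous finite-dimensional projections. We prove that they are infinitely differentiable in the initial condition, with polynomial bounds on the derivatives. We also prove that linearly independent linear observables of the solution have a joint density in the Schwartz class, uniformly in the initial condition. The proofs build on a technique of De Marco [*Ann. Appl. Probab.* **21** (2011) 1282–1321]: the noise is used only on a short time window, whose length is adapted to the frequency being estimated. As an application, we show that cylinder functions are a core for the Dirichlet form of the model. Hence the diffusion obtained by closing the classical gradient form coincides with the solution of the singular equation.

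## 1. Introduction

A diffusion with smooth coefficients and nondegenerate noise has transition probabilities which are smooth in the starting point and admit smooth densities. The usual proofs integrate derivatives of the solution over the whole probability space, and so require moments of these derivatives. Singular stochastic PDEs are solved pathwise, and the resulting bounds on the derivatives are exponentials of high powers of the noise, which are not integrable. The general theory therefore gives continuity of the transition probabilities and existence of densities, but no higher regularity.

Our purpose is to obtain regularity of every order for the dynamical $\Phi^4_3$ model
$$
\partial_tu=\Delta u-u^3+\infty\cdot u+\dot W\qquad\text{on }(0,\infty)\times\mathbb T^3,
$$
constructed by Hairer [15] and Catellier and Chouk [8], and shown to be globally well posed by Mourrat and Weber [20]. We prove that the transition probabilities are $C^\infty$ in the initial condition for the total variation norm (Theorem 2.1). We also prove that finite-dimensional marginals have Schwartz densities (Theorem 2.2). This covers marginals at several times, space-time averages, and marginals of the $\Phi^4_3$ measure, which is singular with respect to the free field [6].

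Continuity in total variation was established by Hairer and Mattingly [16] for a large class of singular equations. In dimension two, Tsatsoulis and Weber [24] obtained a Hölder modulus. Moments of the linearized flow were estimated by Kunick and Tsatsoulis [18] in dimension two and by Duch, Hairer, Yi and Zhao [10] in dimension three, with a view to ergodicity. Existence of densities is due to Cannizzaro, Friz and Gassiat [7] for the generalized parabolic Anderson model, to Gassiat and Labbé [13] for $\Phi^4_3$, and to Schönbauer [23] for a general class of equations. See also the recent work [19] on logarithmic derivatives. To our knowledge, neither kind of $C^\infty$ regularity was known for $\Phi^4_3$. Unlike [13], we treat only space-time white noise.

Our starting point is the method of De Marco [9] for SDEs with locally smooth coefficients, which goes back to Fournier [12] and Bally [4]. To bound a characteristic function at frequency $\xi$, he integrates by parts on a time window of length $\delta$ only, discards an event of probability $O(\delta^N)$, and chooses $\delta$ in terms of $\xi$. He also shortens the window when the state is large, which keeps the Gronwall factors bounded. We apply this with the enhanced noise as part of the state.

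To carry it out, we construct a holomorphic family of adapted shifts of the noise whose effect on the solution vanishes exactly at the end of the window. No derivative of the flow then has to be controlled outside the window. Steering by an adapted shift is familiar from coupling by change of measure [2] and from [16]. A balance between window length and exit probability was used by Flandoli and Romito [11] to get a log-Lipschitz modulus for the Navier–Stokes equations. Our passage from approximation to smoothness is in the spirit of [5], and the pathwise estimates use a variant of the exponential transform of Jagannath and Perkowski [17].

One motivation comes from the construction of stochastic quantization by Dirichlet forms [1]. In dimension two, this construction was identified with the pathwise one by Röckner, Zhu and Zhu [22]. In dimension three, Zhu and Zhu [25] proved that the Dirichlet form of the pathwise solution extends the gradient form on cylinder functions. Closing the gradient form thus produces a second reversible diffusion, and their work leaves open whether the two are the same. We prove that they are (Theorem 3.1).

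Section 2.1 contains the two smoothness theorems. We recall the tools in Section 2.2, construct the shifts in Section 2.3 and prove the theorems in Section 2.4. Section 3 treats the Dirichlet form. One paracontrolled computation is left to the Appendix.

## 2. Smoothness of transition probabilities and of densities

### 2.1. Main results

Let $W$ be a two-sided cylindrical Wiener process on $L^2(\mathbb T^3)$, with augmented filtration $(\mathcal F_t)$. Set $L=\partial_t-\Delta+1$ and $J_\varepsilon=\chi(\varepsilon D)$, where the Fourier multiplier $\chi\in C_c^\infty(\mathbb R^3)$ is radial and equals $1$ near $0$. Let $X_\varepsilon,Y_\varepsilon,Z_\varepsilon$ be the stationary solutions of
$$
LX_\varepsilon=J_\varepsilon\dot W,\qquad LY_\varepsilon=V_\varepsilon:=X_\varepsilon^2-a_\varepsilon,\qquad LZ_\varepsilon=X_\varepsilon^3-3a_\varepsilon X_\varepsilon ,
$$
where $a_\varepsilon=\mathbb E[X_\varepsilon^2]$, and put $b_\varepsilon=\mathbb E[Y_\varepsilon V_\varepsilon]$. For a fixed $m\in\mathbb R$ we consider
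$$
Lu_\varepsilon=-u_\varepsilon^3+(3a_\varepsilon-9b_\varepsilon+m)u_\varepsilon+J_\varepsilon\dot W,\qquad u_\varepsilon(0)=x. \tag{2.1}
$$

We write $\mathcal C^\beta=B^\beta_{\infty,\infty}(\mathbb T^3)$, with norm $\|\cdot\|_\beta$. Fix a sufficiently small $\kappa\in(0,1/200]$ and set $\alpha=\frac12+2\kappa$. The following facts are known.

**(K1)** [8, 15, 16, 20] For every $x\in\mathcal C^{-\alpha}$, $u_\varepsilon$ converges in probability in $\mathcal C^{-\alpha}$, locally uniformly in $t>0$, to a process $u^x$. These processes form a Markov family with respect to any filtration for which $W$ is a Wiener process.

**(K2)** [20, Theorem 1.1] For every $p<\infty$,
$$
\sup_x\mathbb E\sup_{0<t\le1}\big(\sqrt t\,\|u^x(t)\|_{-\alpha}\big)^p<\infty .
$$

By the Markov property, all moments of $\|u^x(t)\|_{-\alpha}$ are then bounded uniformly in $x$ and in $t\ge t_0>0$.

Let $P_t(x,\cdot)$ be the law of $u^x(t)$. We regard it as an element of the space $\mathfrak M$ of finite signed measures with the total variation norm.

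**Theorem 2.1.** *For every $t>0$, the map $x\mapsto P_t(x,\cdot)$ is infinitely Fréchet differentiable from $\mathcal C^{-\alpha}$ to $\mathfrak M$. There exist $\theta>0$ and constants $C_k$ such that*
$$
\|D_x^kP_t(x,\cdot)\|\le C_k\big(1+t^{-1}+\|x\|_{-\alpha}\big)^{k/\theta} \tag{2.2}
$$
*for all $k\ge1$, $t>0$ and $x\in\mathcal C^{-\alpha}$.*

In particular, $P_tf$ is smooth for every bounded measurable $f$.

Now fix times $0<t_1<\dots<t_J$. By an *observable* we mean a functional
$$
\ell(u)=\sum_{j=1}^J\langle u(t_j),\varphi_j\rangle+\int_0^\infty\langle u(t),\psi(t)\rangle\,dt, \tag{2.3}
$$
with $\varphi_j\in C^\infty(\mathbb T^3)$ and $\psi\in C_c^\infty((0,\infty)\times\mathbb T^3)$. For a function $p$ on $\mathbb R^n$, let
$$
|p|_k=\max_{|\beta|\le k}\sup_y\,(1+|y|)^k|\partial^\beta p(y)| .
$$

**Theorem 2.2.** *Let $\ell_1,\dots,\ell_n$ be linearly independent observables.*

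*(a) For every $x\in\mathcal C^{-\alpha}$, the vector $(\ell_1(u^x),\dots,\ell_n(u^x))$ has a smooth density $p^x$, and $\sup_x|p^x|_k<\infty$ for every $k$.*

*(b) The map $x\mapsto p^x$ is infinitely Fréchet differentiable for each norm $|\cdot|_k$.*

*(c) Let $\mu$ be an invariant probability measure, and let $\varphi_1,\dots,\varphi_n\in C^\infty(\mathbb T^3)$ be linearly independent. Then the law of $(\langle x,\varphi_i\rangle)_{i\le n}$ under $\mu(dx)$ has a density in the Schwartz class.*

Both theorems are proved in Section 2.4.

*Notation.* Constants may change from line to line and may depend on $m$, $\kappa$ and $\chi$. They do not depend on $\varepsilon$, $\delta$, $x$ or the realization of the noise. We write $A\lesssim B$ for $A\le CB$, and $O(\delta^\infty)$ for a quantity bounded by $C_N\delta^N$ for every $N$. The pairing $\langle\cdot,\cdot\rangle$ is extended bilinearly to complex functions. Finally,
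$$
S_t=e^{t(\Delta-1)},\qquad Ig(t)=\int_0^tS_{t-s}g(s)\,ds .
$$

### 2.2. Elements of paracontrolled calculus

Let $\Delta_j$, $j\ge-1$, be the Littlewood–Paley blocks, and let $fg=f\prec g+f\circ g+f\succ g$ be Bony's decomposition. The following estimates, in which $0<t\le1$, can be found in [3], [14] and [20, Appendix A].

**(P1)** One has
$$
\begin{aligned}
\|f\prec g\|_\beta&\lesssim\|f\|_{L^\infty}\|g\|_\beta,\\
\|f\prec g\|_{\beta+\beta'}&\lesssim\|f\|_{\beta'}\|g\|_\beta\quad(\beta'<0),\\
\|f\circ g\|_{\beta+\beta'}&\lesssim\|f\|_{\beta'}\|g\|_\beta\quad(\beta+\beta'>0).
\end{aligned}
$$
Consequently, $\|fg\|_{\beta'}\lesssim\|f\|_{\beta'}\|g\|_\beta$ if $-\beta<\beta'<0$. Also, $\|fg\|_\beta\lesssim\|f\|_{L^\infty}\|g\|_\beta+\|f\|_\beta\|g\|_{L^\infty}$ if $\beta>0$.

**(P2)** One has $\|S_tf\|_{\beta'}\lesssim t^{(\beta-\beta')/2}\|f\|_\beta$ if $\beta'\ge\beta$, and $\|S_tf\|_{L^\infty}\lesssim t^{\beta/2}\|f\|_\beta$ if $\beta<0$. Moreover, $\|Ig(t)\|_{\beta+2}\lesssim\sup_{s\le t}\|g(s)\|_\beta$.

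**(P3)** Let $\beta_1\in(0,1)$. If $\beta_2+\beta_3<0<\beta_1+\beta_2+\beta_3$, then
$$
\mathrm{Com}(f,g,h)=(f\prec g)\circ h-f\,(g\circ h)
$$
extends to a bounded trilinear map $\mathcal C^{\beta_1}\times\mathcal C^{\beta_2}\times\mathcal C^{\beta_3}\to\mathcal C^{\beta_1+\beta_2+\beta_3}$. For any $\beta_2$ and any $\beta'\ge\beta_1+\beta_2$,
$$
\|S_t(f\prec g)-f\prec S_tg\|_{\beta'}\lesssim t^{(\beta_1+\beta_2-\beta')/2}\|f\|_{\beta_1}\|g\|_{\beta_2}.
$$

**(P4)** If $\beta\in(0,1)$ and $\|f\|_{L^\infty}\le3$, then
$$
\|e^f\|_\beta\lesssim1+\|f\|_\beta,\qquad \|e^f-e^f\prec f\|_{2\beta}\lesssim1+\|f\|_\beta^2 .
$$
Both expressions are locally Lipschitz functions of $f\in\mathcal C^\beta$.

Estimates (P1) and (P2) remain valid if $L^\infty$ and $\mathcal C^\beta$ are replaced by $L^2$ and $B^\beta_{2,\infty}$ on the left-hand side and in one factor on the right-hand side.

The enhanced noise $\mathbb X_\varepsilon$ consists of the following processes, where the index $\varepsilon$ is omitted.

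| Component | Space |
|---|---|
| $V$ | $\mathcal C^{-1-\kappa}$ |
| $X$, $\;Z\circ V-3bX$ | $\mathcal C^{-1/2-\kappa}$ |
| $Z\circ X$, $\;Y\circ V-b$, $\;\lvert\nabla Y\rvert^2-b$ | $\mathcal C^{-\kappa}$ |
| $Z$ | $\mathcal C^{1/2-\kappa}$ |
| $Y$ | $\mathcal C^{1-\kappa}$ |

Its norm on $[0,t]$ is the sum of the suprema of these norms and of the $\frac18$-Hölder seminorm of $Z:[0,t]\to L^\infty$. Let $K_\varepsilon(t)$ be one plus this norm. We use the following result of [8, 21], complemented by [17] for the component $|\nabla Y|^2-b$.

**(K3)** As $\varepsilon\to0$, $\mathbb X_\varepsilon$ converges on $[0,1]$, in this norm and in every $L^p(\Omega)$, $p<\infty$, to a continuous adapted process $\mathbb X_0$.

### 2.3. Explicit bounds on a short time window

Put $\gamma=1+2\kappa$. For a function $v$ on $(0,T]\times\mathbb T^3$, $T\le1$, set
$$
|||v|||=\sup_{0<t\le T}\Big(t^{\alpha/2}\|v(t)\|_{L^\infty}+t^{(\alpha+\gamma)/2}\|v(t)\|_\gamma\Big).
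$$
The first lemma reduces (2.1) to an equation without singular products. It differs from the reduction in [17] in that the exponent of the transform vanishes at the start of the window. This makes all bounds polynomial in the noise.

**Lemma 2.1.** *There exist $n_0\ge1$ and $c>0$ with the following property. Let $\varepsilon\ge0$, $T\le1$ and $K=K_\varepsilon(T)$ satisfy $T^{1/4}K\le c$. Then there are functions $G,R,B,c_0,c_1,c_2$ and $c_3=-G^{-2}$ on $(0,T]$ such that*
$$
\begin{gathered}
\|G^{\pm1}(t)\|_{1-\kappa}+\|R(t)\|_{1-\kappa}+\|B(t)\|_{-\kappa}+t^{2\kappa}\sum_{j=0}^2\|c_j(t)\|_{-\alpha}\lesssim K^{n_0},\\
\|G^{\pm1}(t)-1\|_{L^\infty}\lesssim t^{1/4}K .
\end{gathered} \tag{2.4}
$$
*In these norms they are locally Lipschitz functions of $\mathbb X_\varepsilon$, given by formulas independent of $\varepsilon$. Their values at time $t$ involve only the restriction of $\mathbb X_\varepsilon$ to $[0,t]$.*

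*Write $Q(v)=\sum_{j=0}^3c_jv^j$. Suppose that $\varepsilon>0$, that $t^{\alpha/2}\|h(t)\|_{L^\infty}$ is bounded, and that $v$, with $|||v|||<\infty$, solves*
$$
v=S_\cdot\big(x-X(0)+Z(0)\big)+I\big(B\cdot\nabla v+Q(v)+Gh\big). \tag{2.5}
$$
*Then $X-Z+G^{-1}(R+v)$ is the solution on $(0,T]$ of (2.1) with $h$ added to the right-hand side.*

The proof is given in the Appendix. From now on we set
$$
\theta=\frac1{10(n_0+3)} .
$$

**Lemma 2.2.** *There exist $C_1$ and $\delta_*\in(0,1]$ such that the following holds for $T\le\delta\le\delta_*$ and $\varepsilon\ge0$. Assume*
$$
K_\varepsilon(T)\le2\delta^{-\theta},\qquad \|x\|_{-\alpha}\le2\delta^{-\theta},\qquad \sup_{t\le T}t^{\alpha/2}\|h(t)\|_{L^\infty}\le\delta^{-1/2}.
$$
*Then (2.5) has a unique solution in the ball $|||v|||\le C_1\delta^{-\theta}$, and this solution satisfies $|||v|||\le C_1\delta^{-\theta}-1$. It depends continuously on $\mathbb X_\varepsilon$, and on $h$ for the norm $\sup_tt^{4/5}\|h(t)\|_{L^\infty}$.*

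*Proof.* Since $(\alpha+\gamma)/2<1$, (P2) gives
$$
\begin{gathered}
|||S_\cdot f|||\lesssim\|f\|_{-\alpha},\qquad |||Ig|||\lesssim T^{1/5}\sup_tt^{4/5}\|g(t)\|_{-\alpha},\\
|||Ig|||\lesssim T\sup_tt^{\alpha/2}\|g(t)\|_{L^\infty}.
\end{gathered} \tag{2.6}
$$
Let $\beta=\frac12+3\kappa$. By interpolation, $\|v(t)\|_\beta\lesssim t^{-(\alpha+\beta)/2}|||v|||$. By (P1) and (2.4), the $\mathcal C^{-\alpha}$ norms of
$$
B\cdot\nabla v_1,\qquad c_0,\qquad c_1v_1,\qquad c_2v_1v_2,\qquad c_3v_1v_2v_3
$$
are bounded by $CK^{n_0}t^{-\eta}\prod_i|||v_i|||$, where $\eta$ equals, respectively,
$$
\tfrac{\alpha+\gamma}2,\qquad2\kappa,\qquad2\kappa+\tfrac{\alpha+\beta}2,\qquad2\kappa+\alpha+\tfrac\beta2,\qquad\tfrac{3\alpha}2 .
$$
All these exponents are at most $\frac34+6\kappa<\frac45$. Hence, for $0\le j\le3$,
$$
\begin{aligned}
|||I(B\cdot\nabla v_1)|||&\lesssim T^{1/5}K^{n_0}|||v_1|||,\\
|||I(c_jv_1\cdots v_j)|||&\lesssim T^{1/5}K^{n_0}\prod_{i\le j}|||v_i||| .
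\end{aligned} \tag{2.7}
$$

Choose $C_1$ so that the first term on the right of (2.5) has norm at most $C_1\delta^{-\theta}-2$. On the ball of radius $C_1\delta^{-\theta}$, both the norm and the Lipschitz constant of $v\mapsto I(B\cdot\nabla v+Q(v))$ are at most
$$
C\delta^{1/5-\theta(n_0+3)}=C\delta^{1/10}.
$$
Also, $|||I(Gh)|||\lesssim\delta^{1/2}$. For small $\delta$, the right-hand side of (2.5) is thus a contraction of the ball into the ball of radius $C_1\delta^{-\theta}-1$. The same estimates show that it is continuous in $(\mathbb X_\varepsilon,h)$, and so is its fixed point. ∎

We turn to the main estimate of this section. Define
$$
\Omega_\delta=\{K_0(\delta)\le\delta^{-\theta}\}.
$$
By (K3) and Markov's inequality, $\mathbb P(\Omega_\delta^c)=O(\delta^\infty)$. Let $\mathcal U_\delta$ be the set of complex-valued pairs $\pi=(w,g)\in\mathcal C^{-\alpha}\times C^2(\mathbb T^3)$ such that $\|w\|_{-\alpha}<\delta$ and $\|g\|_{C^2}<1$. We allow $\delta_*$ to be decreased when needed.

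**Proposition 2.1.** *Let $\delta\le\delta_*$ and $\|x\|_{-\alpha}\le\delta^{-\theta}$. For $\pi\in\mathcal U_\delta$ there exist an $\mathcal F_\delta$-measurable random variable $M^\pi$ and, on $\Omega_\delta$, an $\mathcal F_\delta$-measurable field $z^\pi(t)$, $t>0$, with the following properties.*

*(i) The map $\pi\mapsto M^\pi$ is holomorphic with values in $L^2(\Omega)$, and $\|M^\pi\|_{L^2(\Omega)}\le C$.*

*(ii) One has $z^\pi(t)=0$ for $t\ge\delta$. If $\pi$ is real, then $z^\pi$ is real and*
$$
\mathbb E\,\Phi(u^{x+w})=\mathbb E\big[1_{\Omega_\delta}M^\pi\,\Phi(u^x+z^\pi)\big]+O(\delta^\infty), \tag{2.8}
$$
*uniformly in $\pi$ and in measurable path functionals $\Phi$ with $|\Phi|\le1$.*

*(iii) For each realization in $\Omega_\delta$, the map $\pi\mapsto z^\pi$ is holomorphic for the norm $\sup_tt^{\alpha/2}\|z(t)\|_{L^\infty}$. If $w=0$, then for $0<t\le\delta$,*
$$
\|z^\pi(t)-t(1-t/\delta)g\|_{L^\infty}\lesssim\delta^{11/10}(\delta/t)^{\alpha/2}. \tag{2.9}
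$$

*Proof.* *Step 1 (localization).* The process $K_0$ is adapted, nondecreasing and left-continuous. Hence
$$
\tau=\delta\wedge\inf\{t\ge0:K_0(t)>\delta^{-\theta}\}
$$
is a stopping time, $K_0(\tau)\le\delta^{-\theta}$ on $\{\tau>0\}$, and $\tau=\delta$ on $\Omega_\delta$. On $\{\tau>0\}$ we apply the two lemmas with $\varepsilon=0$ and $T=\tau$. Let $v$ be the solution of (2.5) with $h=0$.

*Step 2 (the shift).* Put $\lambda(t)=1-t/\delta$ and
$$
\mathcal N(\zeta)=B\cdot\nabla\zeta+c_1\zeta+c_2(2v\zeta+\lambda\zeta^2)+c_3(3v^2\zeta+3\lambda v\zeta^2+\lambda^2\zeta^3).
$$
This expression is chosen so that
$$
\lambda\mathcal N(\zeta)=B\cdot\nabla(\lambda\zeta)+Q(v+\lambda\zeta)-Q(v).
$$
By (2.7), the map $I\mathcal N$ has Lipschitz constant at most $C\delta^{1/10}$ on the complex unit ball of $|||\cdot|||$, and it vanishes at $0$. Together with (2.6), this shows that
$$
\zeta=S_\cdot w+I(Gg)+I\mathcal N(\zeta) \tag{2.10}
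$$
has a unique solution in that ball, and that
$$
|||\zeta|||\lesssim\|w\|_{-\alpha}+\delta^{1+\alpha/2}\|g\|_{L^\infty}\lesssim\delta. \tag{2.11}
$$
The Picard iterates are polynomials in $\pi$ and converge uniformly, so $\zeta$ is holomorphic in $\pi$. The iterates for $v$ and $\zeta$ are nonanticipating, and hence so are their limits.

On $(0,\tau]$ define
$$
h=\lambda g-\delta^{-1}G^{-1}\zeta,\qquad z^\pi=\lambda G^{-1}\zeta, \tag{2.12}
$$
and set both equal to zero afterwards. Since
$$
L(\lambda\zeta)=\lambda L\zeta-\zeta/\delta=\lambda\mathcal N(\zeta)+Gh,
$$
the function $v+\lambda\zeta$ solves (2.5) with initial condition $x+w$ and forcing $h$. It lies in the ball of Lemma 2.2. Moreover, (2.11) gives the deterministic bounds
$$
\sup_tt^{\alpha/2}\|h(t)\|_{L^\infty}\le C,\qquad\int_0^\delta\|h(t)\|_{L^2}^2\,dt\le C. \tag{2.13}
$$

If $w=0$, then (2.10) and (2.11) yield
$$
\|\zeta(t)-I(Gg)(t)\|_{L^\infty}\lesssim\delta^{1/10}\delta^{1+\alpha/2}t^{-\alpha/2}.
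$$
We also have $\|G^{\pm1}-1\|_{L^\infty}\lesssim\delta^{1/5}$ and $\|S_sg-g\|_{L^\infty}\lesssim s$. These bounds prove (2.9), and hence (iii).

*Step 3 (change of measure).* The process $h$ is predictable. Set
$$
M^\pi=\exp\Big(-\int_0^\delta\langle h,dW\rangle-\frac12\int_0^\delta\langle h,h\rangle\,dt\Big).
$$
Equip complex predictable processes with the norm $\operatorname{ess\,sup}(\int_0^\delta\|h\|_{L^2}^2dt)^{1/2}$. By pathwise holomorphy, (2.13) and Cauchy's estimates, $\pi\mapsto h$ is holomorphic for this norm. On bounded sets of such processes, the exponential above has bounded moments of every order. It is therefore a holomorphic function of $h$ with values in $L^2(\Omega)$. This proves (i).

Now let $\pi$ be real. By Girsanov's theorem, $\widetilde W=W+\int_0^\cdot h\,dt$ is a Wiener process under the equivalent measure $\widetilde{\mathbb P}=M^\pi\mathbb P$. Let $\widetilde u$ be the solution started at $x+w$ and driven by $\widetilde W$. Then
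$$
\mathbb E\,\Phi(u^{x+w})=\mathbb E[M^\pi\Phi(\widetilde u)]. \tag{2.14}
$$

*Step 4 (identification).* By (K1), $\widetilde u$ is the limit in probability of the solutions of (2.1) with initial condition $x+w$ and additional forcing $J_\varepsilon h$. Choose a subsequence along which this convergence, that of $u_\varepsilon$ and that of $\mathbb X_\varepsilon$ hold almost surely.

On $\Omega_\delta$ the hypotheses of Lemma 2.2 hold for small $\varepsilon$, because the operators $J_\varepsilon$ are uniformly bounded on $L^\infty$. By (2.12), $t^{4/5}\|h(t)\|_\kappa$ is bounded, so
$$
\sup_tt^{4/5}\|J_\varepsilon h(t)-h(t)\|_{L^\infty}\to0 .
$$
Lemmas 2.1 and 2.2 now show that, on $\Omega_\delta$ and for $0<t\le\delta$,
$$
u^x=X-Z+G^{-1}(R+v),\qquad\widetilde u=X-Z+G^{-1}(R+v+\lambda\zeta)=u^x+z^\pi .
$$

In particular, $\widetilde u(\delta)=u^x(\delta)$ on $\Omega_\delta$. By the Markov property, the future of $\widetilde u$ under $\widetilde{\mathbb P}$ and that of $u^x$ under $\mathbb P$ have the same conditional law given $\mathcal F_\delta$ on this event. Hence
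$$
\mathbb E[1_{\Omega_\delta}M^\pi\Phi(\widetilde u)]=\mathbb E[1_{\Omega_\delta}M^\pi\Phi(u^x+z^\pi)].
$$
The contribution of $\Omega_\delta^c$ to (2.14) is at most $\|M^\pi\|_{L^2(\Omega)}\mathbb P(\Omega_\delta^c)^{1/2}=O(\delta^\infty)$. This proves (ii). ∎

### 2.4. Proofs of Theorems 2.1 and 2.2

We use the classical interpolation inequality for smooth functions on $[-1,1]$,
$$
|\phi^{(k)}(0)|\le C_k\Big(\|\phi\|_{L^\infty}+\|\phi\|_{L^\infty}^{1/2}\|\phi^{(2k)}\|_{L^\infty}^{1/2}\Big). \tag{2.15}
$$
The remainder in (2.8) is small, but we have no control of its derivatives. The following criterion shows that this does not matter, because $\delta$ is free.

**Lemma 2.3.** *Let $f$ be a map between real Banach spaces, let $\mathcal O$ be an open set, and let $\delta_0\in(0,1]$. Suppose that for all $x\in\mathcal O$ and $\delta\le\delta_0$ there is a holomorphic map $F_{x,\delta}$ on the complex ball $\{\|w\|<\delta\}$, bounded by $C_0$, such that*
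$$
\|f(x+w)-F_{x,\delta}(w)\|\le C_N\delta^N
$$
*for all real $w$ in this ball and all $N\ge1$. Then $f$ is infinitely Fréchet differentiable on $\mathcal O$, and*
$$
\|D^kf(x)-D^kF_{x,\delta}(0)\|\le C_{k,N}\delta^N,\qquad\|D^kf(x)\|\le C'_k\delta_0^{-k}. \tag{2.16}
$$
*The constants depend only on their indices and on the sequence $(C_N)_{N\ge0}$.*

*Proof.* Cauchy's estimates give $\|D^kF_{x,\delta}(w)\|=O(\delta^{-k})$ for $\|w\|\le\delta/2$.

Let $w$ be real, with $\|w\|\le\delta/4$ and $x+w\in\mathcal O$, and let $\delta'\in[\delta/2,\delta]$. The map
$$
H=F_{x,\delta}(w+\cdot)-F_{x+w,\delta'}
$$
is holomorphic and bounded by $2C_0$ on the ball of radius $\delta/2$. It is $O(\delta^\infty)$ at the real points of that ball. Apply (2.15) to $s\mapsto H(\delta se/4)$, composed with a linear functional of norm one, where $e$ is a real unit vector. By polarization, $\|D^kH(0)\|=O(\delta^\infty)$.

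Taking $w=0$ and summing over dyadic values of $\delta$, we see that
$$
A_k(x)=\lim_{\delta\to0}D^kF_{x,\delta}(0)
$$
exists, with $A_0=f$. For general $w$, the same summation gives
$$
\|A_k(x+w)-D^kF_{x,\delta}(w)\|=O(\delta^\infty).
$$
For small $w$, choose $\delta=\|w\|^{1/(k+3)}$. Taylor's formula for $F_{x,\delta}$ yields
$$
\|A_k(x+w)-A_k(x)-A_{k+1}(x)w\|=O(\|w\|^2\delta^{-k-2})+O(\delta^\infty)=o(\|w\|).
$$
Thus $DA_k=A_{k+1}$. This proves smoothness and the first bound in (2.16). The second follows by taking $\delta=\delta_0$. ∎

*Proof of Theorem 2.1.* Fix $t>0$ and $x_0\in\mathcal C^{-\alpha}$. Let $\mathcal O$ be the centered open ball of radius $1+\|x_0\|_{-\alpha}$, and set
$$
\delta_0=\min\big\{\delta_*,\ t,\ (1+\|x_0\|_{-\alpha})^{-1/\theta}\big\}. \tag{2.17}
$$
For $x\in\mathcal O$ and $\delta\le\delta_0$, define the complex measure
$$
F_{x,\delta}(w)(A)=\mathbb E\big[1_{\Omega_\delta}M^{(w,0)}1_A(u^x(t))\big]. \tag{2.18}
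$$
It is the image of $M^{(w,0)}$ under a linear map of norm at most one from $L^2(\Omega)$ to the complex measures. By Proposition 2.1(i), it is holomorphic and uniformly bounded for $\|w\|_{-\alpha}<\delta$.

Since $z^\pi(t)=0$, (2.8) shows that for real $w$ it differs from $P_t(x+w,\cdot)$ by $O(\delta^\infty)$ in total variation. Lemma 2.3 applies, and (2.16) gives (2.2) at $x_0$. ∎

**Remark 2.1.** This proof uses (K1), but not the moment bound (K2). Nothing is estimated after time $\delta$.

*Proof of Theorem 2.2.* Constants in this proof may depend on the observables. Let $\widehat p^{\,x}$ be the characteristic function of $(\ell_i(u^x))_{i\le n}$. Write $\xi=|\xi|e$ and $\ell=\sum_ie_i\ell_i$, and let $(\varphi_j^e,\psi^e)$ be the test functions of $\ell$ in (2.3).

*Step 1 (position of the window).* For each unit vector $e$, linear independence shows that either some $\varphi_j^e$ is nonzero, or $\psi^e(t)\ne0$ at some $t\notin\{t_1,\dots,t_J\}$. Both conditions are open in $e$. By compactness, there are a finite set $\mathcal T\subset(0,\infty)$ and $c_*>0$ such that, for each $e$, one of the following holds for some $t_*\in\mathcal T$:

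- (A) $t_*=t_j$ for some $j$, and $\varphi:=\varphi_j^e$ satisfies $\|\varphi\|_{L^2}\ge c_*$;
- (B) $t_*\notin\{t_1,\dots,t_J\}$, and $\varphi:=\psi^e(t_*)$ satisfies $\|\varphi\|_{L^2}\ge c_*$.

In both cases $\|\varphi\|_{C^2}\le C_2$, with $C_2$ independent of $e$.

Put $s=t_*-\delta/2$. For small $\delta$, the time $s$ is bounded away from zero, and $[s,s+\delta]$ contains no $t_j$ other than possibly $t_*$. Let $\ell'$ be the part of $\ell$ that involves times after $s$, translated so that $s$ becomes the origin. The Markov property at time $s$ and (K2) give
$$
\sup_x|\widehat p^{\,x}(\xi)|\le O(\delta^\infty)+\sup_{\|x\|_{-\alpha}\le\delta^{-\theta}}\big|\mathbb E\,e^{i|\xi|\ell'(u^x)}\big|. \tag{2.19}
$$

*Step 2 (nondegeneracy).* Fix $x$ with $\|x\|_{-\alpha}\le\delta^{-\theta}$. Apply Proposition 2.1 with $\pi=(0,a\varphi/C_2)$, where $a\in\mathbb C$ and $|a|<1$. Write $M^a$ for the weight and $\Psi(a)=\ell'(z^\pi)$. Set
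$$
\sigma=\frac{\delta\|\varphi\|_{L^2}^2}{4C_2}\ \text{ in case (A)},\qquad\sigma=\frac{\delta^2\|\varphi\|_{L^2}^2}{6C_2}\ \text{ in case (B)}.
$$
On $\Omega_\delta$ we have
$$
\sup_{|a|<1}|\Psi(a)/\sigma-a|\lesssim\delta^{1/10}.
$$
In case (A), this follows from (2.9) at $t=\delta/2$, since the time integral contributes only $O(\delta^2)$. In case (B), we integrate (2.9), using $\int_0^\delta t(1-t/\delta)\,dt=\delta^2/6$ and $\psi^e(s+t)=\varphi+O(\delta)$.

By Cauchy's estimates, for small $\delta$ the real function $\Psi/\sigma$ has derivative at least $\frac12$ on $[-\frac12,\frac12]$. All its derivatives there are bounded by deterministic constants. Likewise, $\|\partial_a^jM^a\|_{L^2(\Omega)}\le C_j$ on this interval.

*Step 3 (integration by parts).* Let $\rho$ be a smooth probability density supported in $(-\frac12,\frac12)$. The left-hand side of (2.8) does not depend on $a$, so we may average over $a$:
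$$
\mathbb E\,e^{i|\xi|\ell'(u^x)}=\mathbb E\Big[1_{\Omega_\delta}e^{i|\xi|\ell'(u^x)}\int\rho(a)M^ae^{i|\xi|\Psi(a)}\,da\Big]+O(\delta^\infty).
$$
Integrate by parts $k$ times in $a$, in $L^1(\Omega_\delta)$, using
$$
e^{i|\xi|\Psi}=(i|\xi|\Psi')^{-1}\partial_ae^{i|\xi|\Psi}.
$$
By Step 2, the first term on the right is $O((|\xi|\sigma)^{-k})$. Since $\sigma\gtrsim\delta^2$, (2.19) becomes
$$
\sup_x|\widehat p^{\,x}(\xi)|\le C_N\delta^N+C_k(|\xi|\delta^2)^{-k}. \tag{2.20}
$$

*Step 4 (choice of the window).* For large $|\xi|$, take $\delta=|\xi|^{-1/4}$. Then (2.20) shows that $\widehat p^{\,x}$ decays faster than every power, uniformly in $x$.

By (K2), every derivative of $\widehat p^{\,x}$ is bounded uniformly in $x$. Applying (2.15) on segments through $\xi$, we find that these derivatives also decay faster than every power. Thus $(\widehat p^{\,x})_x$ is bounded in the Schwartz space, and Fourier inversion proves (a).

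For (b), choose $s>0$ smaller than all the times involved in the observables. Let $q^{x'}$ be the density given by (a) for the observables translated by $s$. The Markov property gives
$$
p^x=\int q^{x'}P_s(x,dx').
$$
By (a), the map $\nu\mapsto\int q^{x'}\nu(dx')$ is bounded and linear on $\mathfrak M$ for each norm $|\cdot|_k$. Hence (b) follows from Theorem 2.1.

For (c), take $\ell_i(u)=\langle u(1),\varphi_i\rangle$ and integrate $p^x$ against $\mu(dx)$. ∎

## 3. The Dirichlet form of the Φ⁴₃ model

Let $\mu$ be the $\Phi^4_3$ measure. Let $\mathcal FC_b^\infty$ be the space of cylinder functions
$$
F(x)=f(\langle x,e_1\rangle,\dots,\langle x,e_n\rangle),
$$
where $f\in C_b^\infty(\mathbb R^n)$ and the $e_i$ are real trigonometric polynomials. We identify $DF(x)$ with an element of $L^2(\mathbb T^3)$. The only property of $\mu$ that we need is the following theorem of Zhu and Zhu [25].

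**(K4)** The probability measure $\mu$ is invariant, and $(P_t)$ is a strongly continuous symmetric semigroup on $L^2(\mu)$. Its Dirichlet form $(\mathcal E,\mathcal D(\mathcal E))$ satisfies $\mathcal FC_b^\infty\subset\mathcal D(\mathcal E)$ and
$$
\mathcal E(F,F)=\frac12\int\|DF\|_{L^2}^2\,d\mu,\qquad F\in\mathcal FC_b^\infty. \tag{3.1}
$$

### 3.1. A gradient bound in $L^2$

Theorem 2.1 does not by itself control the gradient in (3.1), because $L^2(\mathbb T^3)$ is not contained in $\mathcal C^{-\alpha}$. We obtain this control by adapting the window to the spatial frequency of the perturbation.

**Proposition 3.1.** *Let $f$ be measurable with $|f|\le1$. For all $t>0$, $x\in\mathcal C^{-\alpha}$ and $w\in C^\infty(\mathbb T^3)$,*
$$
|DP_tf(x)w|\le C\big(1+t^{-1}+\|x\|_{-\alpha}\big)^{1/\theta}\|w\|_{L^2}.
$$

*Proof.* Let $\delta\le\delta_0$, where $\delta_0$ is given by (2.17) with $x_0=x$. At $\pi=0$ we have $\zeta=0$, $h=0$ and $M^\pi=1$. The derivative $\zeta'$ of $\zeta$ at $\pi=0$ in the direction $(w,0)$ solves
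$$
\zeta'=S_\cdot w+I\big(B\cdot\nabla\zeta'+c_1\zeta'+2c_2v\zeta'+3c_3v^2\zeta'\big).
$$
The corresponding derivative of $M^\pi$ is $\delta^{-1}\int_0^\tau\langle G^{-1}\zeta',dW\rangle$.

Define $|||\cdot|||_2$ like $|||\cdot|||$, with $L^2$ and $B^\gamma_{2,\infty}$ in place of $L^\infty$ and $\mathcal C^\gamma$. By the $L^2$ versions of (P1) and (P2), the proof of (2.7) applies with this norm on the left and in one factor on the right. Therefore
$$
|||\zeta'|||_2\le C\|w\|_{B^{-\alpha}_{2,\infty}}+C\delta^{1/10}|||\zeta'|||_2 .
$$
Since $|||\zeta'|||_2\lesssim|||\zeta'|||<\infty$, the last term can be absorbed. Itô's isometry and (2.18) give
$$
\|DF_{x,\delta}(0)w\|\lesssim\delta^{-1}\|w\|_{B^{-\alpha}_{2,\infty}}.
$$
Combining this with (2.16) for $N=5$, we obtain
$$
|DP_tf(x)w|\lesssim\delta^{-1}\|w\|_{B^{-\alpha}_{2,\infty}}+\delta^5\|w\|_{-\alpha}. \tag{3.2}
$$

Since $\alpha>\frac12$, Bernstein's inequality gives
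$$
\|\Delta_jw\|_{B^{-\alpha}_{2,\infty}}\lesssim2^{-j/2}\|w\|_{L^2},\qquad\|\Delta_jw\|_{-\alpha}\lesssim2^j\|w\|_{L^2}.
$$
Apply (3.2) to $\Delta_jw$ with $\delta=\delta_02^{-(j+1)/4}$. This yields
$$
|DP_tf(x)\Delta_jw|\lesssim\delta_0^{-1}2^{-j/4}\|w\|_{L^2}.
$$
The series $\sum_j\Delta_jw$ converges to $w$ in $\mathcal C^{-\alpha}$, and summing over $j\ge-1$ completes the proof. ∎

### 3.2. Identification of the form

**Theorem 3.1.** *The space $\mathcal FC_b^\infty$ is dense in $\mathcal D(\mathcal E)$ for the form norm. Consequently, the closure of the gradient form (3.1) is the Dirichlet form of the dynamical $\Phi^4_3$ model, and its semigroup is $(P_t)$.*

*Proof.* Let $\mathcal D_0$ be the closure of $\mathcal FC_b^\infty$ in the Hilbert space $\mathcal D(\mathcal E)$. We first show that $F=P_tf$ belongs to $\mathcal D_0$ when $t>0$ and $|f|\le1$.

By invariance and (K2), $\|x\|_{-\alpha}$ has moments of all orders under $\mu$. By (K1), $u^x(1)$ is a limit in probability of smooth functions. Hence $\mu$ is carried by the closure of $C^\infty(\mathbb T^3)$ in $\mathcal C^{-\alpha}$, and $J_{1/n}x\to x$ for $\mu$-almost every $x$. As $F$ is bounded and continuous,
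$$
F_n:=F(J_{1/n}\,\cdot)\longrightarrow F\qquad\text{in }L^2(\mu).
$$

By Theorem 2.1, $F_n$ is a smooth function of finitely many Fourier coefficients. The operators $J_{1/n}$ are uniformly bounded on $L^2$ and on $\mathcal C^{-\alpha}$. Proposition 3.1 therefore gives
$$
\|DF_n(x)\|_{L^2}\le C_t(1+\|x\|_{-\alpha})^{1/\theta},
$$
uniformly in $n$.

Multiply $F_n$ by a smooth compactly supported cutoff of those Fourier coefficients, with values in $[0,1]$ and gradient bounded by one. If the cutoff equals one on a sufficiently large ball, the product $\widetilde F_n\in\mathcal FC_b^\infty$ satisfies $\|\widetilde F_n-F_n\|_{L^2(\mu)}\le1/n$.

By (3.1), the sequence $(\widetilde F_n)$ is bounded in $\mathcal D_0$. It has a subsequence converging weakly in $\mathcal D_0$, and the limit must be its $L^2(\mu)$ limit $F$. Thus $F\in\mathcal D_0$.

By the spectral theorem, $P_t$ is bounded from $L^2(\mu)$ to $\mathcal D(\mathcal E)$. Since bounded functions are dense in $L^2(\mu)$, it follows that $P_tL^2(\mu)\subset\mathcal D_0$. Finally, for $f\in\mathcal D(\mathcal E)$ we have $P_tf\to f$ in the form norm as $t\to0$. Hence $\mathcal D_0=\mathcal D(\mathcal E)$. ∎

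**Remark 3.1.** Theorem 3.1 identifies the two diffusions considered in [25]. We do not claim that (3.1) has no other Markovian extension. Our constants also depend on the size of the torus, so the results do not cover infinite volume.

## Appendix: Proof of Lemma 2.1

Say that a function $f$ on $(0,T]$ is *of class $\beta$* if
$$
\sup_tt^{2\kappa}\|f(t)\|_\beta\lesssim K^n
$$
for some fixed $n$. Say that it is *of bounded class $\beta$* if this holds without the weight.

We compute with $\varepsilon>0$ and omit this index. Each coefficient will be written as a nonanticipating expression in the components of $\mathbb X$, using only the operations in (P1)–(P4), with no other occurrence of $a$ or $b$. These expressions define the coefficients for $\varepsilon=0$ and give their locally Lipschitz dependence on $\mathbb X$.

*Step 1 (the remainder).* Let $u$ solve (2.1) with forcing $h$, and put $r=u-X+Z$. Expanding the cube gives
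$$
Lr=-(3V+9b)r+3(VZ-3bX+3bZ)+f_0+f_1r+f_2r^2-r^3+h, \tag{A.1}
$$
where
$$
f_0=-3XZ^2+Z^3+m(X-Z),\qquad f_1=6XZ-3Z^2+m,\qquad f_2=3(Z-X).
$$
The resonant part of $XZ$ is a component of $\mathbb X$. That of $XZ^2$ is
$$
X\circ Z^2=X\circ(Z\circ Z)+2Z(Z\circ X)+2\,\mathrm{Com}(Z,Z,X).
$$
Hence $f_0,f_1,f_2$ are of bounded class $-\alpha$.

*Step 2 (the exponential transform).* Set
$$
\Theta=IV=Y-S_\cdot Y(0),\qquad G=e^{3\Theta},\qquad B=-6\nabla\Theta .
$$
By (P2), $\|\Theta(t)\|_{L^\infty}\lesssim t^{1/4}K$, which is at most one if $c$ is small. By (P4), the bounds on $G^{\pm1}$ and $B$ in (2.4) follow.

Since $\|S_tY(0)\|_{1+2\kappa}\lesssim t^{-3\kappa/2}K$, the functions
$$
\begin{aligned}
U_1&:=\Theta\circ V-b=(Y\circ V-b)-S_\cdot Y(0)\circ V,\\
U_2&:=|\nabla\Theta|^2-b=(|\nabla Y|^2-b)-\nabla S_\cdot Y(0)\cdot(\nabla Y+\nabla\Theta)
\end{aligned}
$$
are of class $-\kappa$. The product rule gives
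$$
L(Gr)=G\big(Lr+(3V+9b)r\big)+B\cdot\nabla(Gr)+(9U_2-3\Theta)Gr. \tag{A.2}
$$

*Step 3 (the singular source).* Let $\Lambda=3G\prec V$, which is of bounded class $-1-\kappa$. By (P3) and (P4),
$$
\begin{aligned}
\Gamma&:=GV-3bG-G\prec V\\
&=G\succ V+3GU_1+3\,\mathrm{Com}(G,\Theta,V)+(G-3G\prec\Theta)\circ V
\end{aligned}
$$
is of class $-2\kappa$. From $3GV=\Lambda+3\Gamma+9bG$ we obtain
$$
3G(VZ-3bX+3bZ)=Z\prec\Lambda+18bGZ+U_3, \tag{A.3}
$$
where
$$
U_3=Z\succ\Lambda+3Z\Gamma+3\,\mathrm{Com}(G,V,Z)+3G(Z\circ V-3bX)
$$
is of class $-\alpha$. Define
$$
R=I(Z\prec\Lambda).
$$
By (P2), $R$ is of bounded class $1-\kappa$.

*Step 4 (cancellation of the remaining constant).* We first check that $R^\sharp:=R-Z\prec G$ is of bounded class $\gamma$. We have $G(0)=1$ and
$$
LG=\Lambda+3\Gamma+G(1-3\Theta-9U_2).
$$
The last two terms are of class $-2\kappa$, so $G-I\Lambda$ is of bounded class $\gamma$. Next, $R(t)-Z(t)\prec I\Lambda(t)$ equals
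$$
\int_0^t\Big[S_{t-s}\big(Z(s)\prec\Lambda(s)\big)-Z(s)\prec S_{t-s}\Lambda(s)\Big]ds+\int_0^t\big(Z(s)-Z(t)\big)\prec S_{t-s}\Lambda(s)\,ds .
$$
By (P3) and the time regularity of $Z$, the two integrands have $\mathcal C^\gamma$ norms at most $CK^n(t-s)^{-3/4-2\kappa}$ and $CK^n(t-s)^{-7/8-3\kappa/2}$. Both are integrable, which proves the claim on $R^\sharp$.

Now write
$$
\nabla R=\nabla R^\sharp+\nabla Z\prec G+Z\prec\nabla G .
$$
The first two terms are of bounded class $2\kappa$, so their products with $\nabla\Theta$ are of bounded class $-\kappa$. The two paraproducts of the third term with $\nabla\Theta$ are of bounded class $-2\kappa$. With summation over the coordinates, its resonant product is
$$
(Z\prec\nabla G)\circ\nabla\Theta=\mathrm{Com}(Z,\nabla G,\nabla\Theta)+Z(\nabla G\circ\nabla\Theta).
$$
Since $\nabla G=3G\nabla\Theta$, we have
$$
\nabla G\circ\nabla\Theta=3bG+3GU_2-\nabla G\prec\nabla\Theta-\nabla G\succ\nabla\Theta .
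$$
It follows that
$$
U_4:=\nabla\Theta\cdot\nabla R-3bGZ
$$
is of class $-2\kappa$. Thus $B\cdot\nabla R=-18bGZ-6U_4$, which cancels the term $18bGZ$ in (A.3).

*Step 5 (conclusion).* Put $v=Gr-R$. By (A.1)–(A.3),
$$
\begin{aligned}
Lv={}&B\cdot\nabla v+U_3-6U_4+Gf_0+(f_1+9U_2-3\Theta)(R+v)\\
&+G^{-1}f_2(R+v)^2-G^{-2}(R+v)^3+Gh,
\end{aligned}
$$
and $v(0)=x-X(0)+Z(0)$. Expanding in powers of $v$ defines $c_0,\dots,c_3$. Since $R$ and $G^{\pm1}$ are of bounded class $1-\kappa$, the coefficients $c_0,c_1,c_2$ are of class $-\alpha$. This proves (2.4).

For $\varepsilon>0$ all coefficients are smooth in space, and the computation is reversible. A solution of (2.5) therefore gives a solution of the forced equation for which $t^{\alpha/2}\|(u-X)(t)\|_{L^\infty}$ is bounded. Such a solution is unique by Gronwall's lemma, because the cubic term has a Lipschitz constant of order $t^{-\alpha}$ in this class and $3\alpha/2<1$. ∎
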